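\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\cc}{cc}

\title[Components in meandric systems: a short proof]
{A short proof of the law of large numbers for components in meandric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{meandric systems, infinite noodle, concentration}
\subjclass[2020]{60C05}

\begin{document}

\begin{abstract}
F\'eray and Th\'evenin ({\em Int. Math. Res. Not.}, 2023) proved that the number of
components of a uniform meandric system on $2n$ points, divided by $n$, converges in
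probability to a constant $\kappa\in(0,1)$, which they expressed in terms of the infinite
noodle. We give a short proof of this theorem, with the same expression for $\kappa$, whose
only external tool is Hoeffding's inequality. It needs neither local convergence nor limit
theorems for conditioned walks, and it shows in addition that deviations from $\kappa$ are
exponentially unlikely. The quenched local convergence to the infinite noodle is recovered
separately in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
Draw a non-crossing perfect matching of the points $0,\dots,2n-1$ above the horizontal axis,
and a second one below it. The arcs close up into disjoint loops, and the resulting picture
is a {\em meandric system} of size $n$. We write $\cc(M)$ for the number of loops, or
connected components, of such a system $M$.

Let $\bm M_n$ be chosen uniformly among the meandric systems of size $n$. Goulden, Nica and
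Puder~\cite{GNP} and Kargin~\cite{Kar} showed that $\E[\cc(\bm M_n)]$ is of order $n$, and
conjectured that it is asymptotic to a constant times $n$. F\'eray and Th\'evenin
\cite[Theorem~1]{FT} settled the question by proving a law of large numbers; see also the
lecture notes~\cite{The}. Later, Janson and Th\'evenin~\cite{JT} obtained a central limit
theorem for the number of loops of any one fixed shape.

The purpose of this note is to give a simpler proof of the theorem of F\'eray and Th\'evenin,
which is the first assertion below. The proof produces an explicit tail bound, which to our
knowledge is new.

\begin{theorem}\label{thm:main}
As $n\to\infty$, the ratio $\cc(\bm M_n)/n$ converges in probability to a constant
$\kappa\in(0,1)$, given by \eqref{eq:kappa} below. More precisely, for all integers
$1\le k\le n$,
\begin{equation}\label{eq:main}
\P\left(\left|\frac{\cc(\bm M_n)}{n}-\kappa\right|\ge\frac{7}{\sqrt k}\right)
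\le 2\,(2n+1)^4\,e^{-n/k^2}.
\end{equation}
\end{theorem}

\subsection{The infinite noodle and the strategy of proof}
The infinite noodle $\bm M_\infty$ of Curien, Kozma, Sidoravicius and Tournier~\cite{CKST} is
a meandric system on $\Z$ built from independent coin tosses (see Section~\ref{sec:def}).
Let $C_i$ be the vertex set of its component containing $i$. As in~\cite{FT}, the limiting
constant is
\begin{equation}\label{eq:kappa}
\kappa:=\E\left[\frac{2}{|C_0|}\right],\qquad\text{where } 1/\infty=0 .
\end{equation}

The proof in~\cite{FT} first establishes that $\bm M_n$ converges to $\bm M_\infty$ in the
quenched local sense. This step relies on a limit theorem for patterns in conditioned random
walks, taken from work of Borga~\cite{Bor} and Janson~\cite{Jan}. In order to root the upper
and lower matchings at the same point, it also uses a swapping lemma, convergence to the
Brownian excursion and a second moment computation (see the erratum to~\cite{FT}). The
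theorem is then deduced by studying the continuity of the inverse component size in the
local topology and applying a convergence theorem for random measures.

We do not take a local limit. Instead, we realize $\bm M_n$ exactly, as a piece of
$\bm M_\infty$ conditioned on an event whose probability is only polynomially small. Before
conditioning, we cut this piece into blocks of $k$ points. Counting the closed loops of each
block gives a lower bound for our statistic, and counting all the components of each block
gives an upper bound. Both bounds are sums of independent bounded variables, and their means
differ by $O(\sqrt k)$ per block. Their deviations have exponentially small probability, so
they remain unlikely after conditioning.

The ingredients have a history. The encoding by words and the idea of writing
$\cc(\bm M_n)$ as a sum of inverse component sizes are taken from~\cite{FT}. Comparing such a
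sum with the number of clusters inside a box is the classical approach to the number of
clusters per vertex in percolation; see Grimmett~\cite{Gri76} and \cite[Chapter~4]{Gri99}.
Absorbing a conditioning of polynomial cost into a much smaller error probability is a
standard device for conditioned walks and trees. For meandric systems, Borga, Gwynne and
Park~\cite{BGP} already work in the infinite model to prove statements on $\bm M_n$ that fail
with superpolynomially small probability. Our contribution is the observation that these
ideas, together with Lemma~\ref{lem:block}, prove the whole theorem.

\subsection{Combinatorial definitions}\label{sec:def}
We consider words in the letters $L$ and $R$, indexed by a finite or infinite interval of
integers, and we read $L$ and $R$ as opening and closing parentheses. Two positions $i<j$ are
{\em matched} in a word $a$ if $a_i=L$, $a_j=R$ and the (possibly empty) word
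$a_{i+1}\cdots a_{j-1}$ is well-parenthesized. Each position is matched to at most one other.
For a finite word this is the usual rule: going from left to right, each $R$ is matched to
the latest $L$ that is still unmatched, if there is one. This rule gives the standard
bijection between well-parenthesized words of length $2n$ and non-crossing perfect matchings
of $2n$ points, both of which are counted by $\Cat_n=\frac1{n+1}\binom{2n}{n}$.

Two words $a,b$ on the same interval define a multigraph $M(a,b)$ on that interval, with an
upper arc for each pair matched in $a$ and a lower arc for each pair matched in $b$. All its
degrees are at most $2$. The meandric systems of size $n$ are the systems $M(a,b)$ with $a$
and $b$ well-parenthesized words on $I_n:=\{0,\dots,2n-1\}$. The infinite noodle is
$\bm M_\infty:=M(\bm a,\bm b)$, where the letters $\bm a_i,\bm b_i$ ($i\in\Z$) are independent
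and uniform in $\{L,R\}$. Its law is invariant under translations.

\subsection*{Organization of the paper}
Section~\ref{sec:pieces} contains two lemmas on finite pieces of the infinite noodle, from
which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:local},
which is not needed for the theorem, shows that the same conditioning gives the quenched
local convergence of~\cite{FT}.

\subsection*{Notation}
For a finite interval $B\subset\Z$, we let $\bm M_\infty/B$ be the subgraph of $\bm M_\infty$
induced on $B$. Whether $i$ and $j$ are matched depends only on the letters from $i$ to $j$,
so that
\begin{equation}\label{eq:local}
\bm M_\infty/B=M(\bm a|_B,\bm b|_B).
\end{equation}

\section{Finite pieces of the infinite noodle}\label{sec:pieces}

For a finite interval $B$, set
\[ S(B):=\sum_{i\in B}\frac1{|C_i|}=\sum_{C}\frac{|C\cap B|}{|C|}, \]
where the last sum runs over the components $C$ of $\bm M_\infty$ that meet $B$. By
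translation invariance and \eqref{eq:kappa}, we have $\E[S(B)]=\kappa|B|/2$.

Our first lemma relates $S(I_n)$ to the uniform meandric system. Let $D_n$ be the event that
$\bm a|_{I_n}$ and $\bm b|_{I_n}$ are both well-parenthesized.

\begin{lemma}\label{lem:cond}
Conditionally on $D_n$, the system $\bm M_\infty/I_n$ has the law of $\bm M_n$, and its number
of components is $S(I_n)$. Moreover, $\P(D_n)\ge(2n+1)^{-4}$.
\end{lemma}

\begin{proof}
All pairs of words on $I_n$ are equally likely, so the first claim follows from
\eqref{eq:local}. On $D_n$, each point of $I_n$ has both of its arcs inside $I_n$. The
components of $\bm M_\infty$ that meet $I_n$ are then exactly those of $\bm M_\infty/I_n$, and
each contributes $1$ to $S(I_n)$. Finally, $\P(D_n)=(4^{-n}\Cat_n)^2$, and
$\binom{2n}{n}\ge 4^n/(2n+1)$ gives $4^{-n}\Cat_n\ge(2n+1)^{-2}$.
\end{proof}

Next we bound $S(B)$ by quantities that depend only on the letters in $B$. Each component of
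$\bm M_\infty/B$ is either a loop (a cycle, possibly of length $2$) or a path (possibly a
single point). Let $\ell(B)$ be the number of loops and $c(B)$ the total number of components.

\begin{lemma}\label{lem:block}
For every finite interval $B$,
\[ \ell(B)\le S(B)\le c(B)\qquad\text{and}\qquad \E[c(B)-\ell(B)]\le 2\sqrt{|B|}. \]
\end{lemma}

\begin{proof}
Since degrees are at most $2$, a loop of $\bm M_\infty/B$ is a whole component of
$\bm M_\infty$, and it contributes $1$ to $S(B)$. On the other hand, at most $c(B)$ components
of $\bm M_\infty$ meet $B$, and each of them, finite or not, contributes at most $1$. This
proves the first assertion.

Each point of $B$ carries two letters. A path of $\bm M_\infty/B$ carries exactly two letters
that are not matched within $B$, and a loop carries none. Hence $2(c(B)-\ell(B))$ is the
number of unmatched letters of $\bm a|_B$ and $\bm b|_B$. These letters are of four kinds:
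upper or lower, $L$ or $R$. The four counts have the same law, since we may exchange the two
words, or read a word backwards while exchanging $L$ and $R$. Therefore
\[ \E[c(B)-\ell(B)]=2\,\E\big[U_{|B|}\big], \]
where $U_j$ is the number of unmatched $L$'s in the prefix of length $j$ of $\bm a|_B$. We
have $U_0=0$ and $U_{j+1}=\max(U_j\pm1,0)$, with a fair sign independent of $U_j$. Thus
$\E[U_{j+1}^2]\le\E[U_j^2]+1$, and so $\E[U_j]\le\E[U_j^2]^{1/2}\le\sqrt j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use Hoeffding's inequality \cite[Theorem~2]{Hoe}: if $T$ is a sum of independent random
variables with values in $[0,m_1],\dots,[0,m_q]$ respectively, then for $t>0$ each of the
events $\{T\ge\E[T]+t\}$ and $\{T\le\E[T]-t\}$ has probability at most
$\exp\big(-2t^2/\sum_j m_j^2\big)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1\le k\le n$ and $t:=n/\sqrt k$. Cut $I_n$ into $q=\lceil 2n/k\rceil\le 3n/k$ intervals
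$B_1,\dots,B_q$ of at most $k$ points each, and set
\[ X:=\sum_{j=1}^q\ell(B_j),\qquad Y:=\sum_{j=1}^q c(B_j). \]
The variable $S(I_n)=\sum_j S(B_j)$ has mean $\kappa n$. Summing Lemma~\ref{lem:block} over
the blocks, we get
\[ X\le S(I_n)\le Y,\qquad \E[X]\le\kappa n\le\E[Y],\qquad \E[Y]-\E[X]\le 2q\sqrt k\le 6t. \]
Consequently, $|S(I_n)-\kappa n|\ge 7t$ forces $X\le\E[X]-t$ or $Y\ge\E[Y]+t$. By
\eqref{eq:local}, each of $X$ and $Y$ is a sum of independent variables. The $j$-th one lies
in $[0,|B_j|]$, and $\sum_j|B_j|^2\le 2nk$. Hoeffding's inequality gives
\[ \P\big(|S(I_n)-\kappa n|\ge 7t\big)\le 2e^{-t^2/(nk)}=2e^{-n/k^2}. \]
By Lemma~\ref{lem:cond},
\[ \P\big(|\cc(\bm M_n)-\kappa n|\ge 7t\big)
 =\P\big(|S(I_n)-\kappa n|\ge 7t\ \big|\ D_n\big)
 \le\frac{2e^{-n/k^2}}{\P(D_n)}\le 2(2n+1)^4e^{-n/k^2}, \]
which is \eqref{eq:main}. For each fixed $k$ this bound tends to $0$ as $n\to\infty$, so
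$\cc(\bm M_n)/n\to\kappa$ in probability.

It remains to see that $0<\kappa<1$. Lemma~\ref{lem:block} with $B=\{0,1\}$ gives
$\kappa\ge\E[\ell(B)]=1/16$. In the other direction, the leftmost point $i$ of a loop has
$\bm a_i=\bm b_i=L$, so $\E[\ell(B)]\le|B|/4$ for every $B$. Lemma~\ref{lem:block} then gives
$\kappa|B|/2\le|B|/4+2\sqrt{|B|}$, and letting $|B|\to\infty$ yields $\kappa\le1/2$.
\end{proof}

\begin{remark}
For large $n$, take $k=\lfloor\sqrt{n/(6\log n)}\rfloor$. The right-hand side of
\eqref{eq:main} is then $O(n^{-2})$. Since $|\cc(\bm M_n)/n-\kappa|\le1$, it follows that
\[ \E\left|\frac{\cc(\bm M_n)}{n}-\kappa\right|=O\left(\Big(\frac{\log n}{n}\Big)^{1/4}\right). \]
By the Borel--Cantelli lemma, the convergence in Theorem~\ref{thm:main} also holds almost
surely, under any coupling of the $\bm M_n$.
\end{remark}

\section{Quenched local convergence}\label{sec:local}

In~\cite{FT}, the neighbourhood of radius $r$ of a point $i$ records the arcs inside the
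window $\{i-r,\dots,i+r\}$ and the direction of each arc leaving it. This is the same
information as the restrictions of the two words to the window, a pair which we call the
{\em $r$-pattern} at $i$. In $\bm M_\infty$, the $r$-pattern at $0$ is uniform over its
$4^{2r+1}$ possible values. The quenched local convergence of $\bm M_n$ to $\bm M_\infty$
therefore amounts to the following statement.

\begin{proposition}[F\'eray--Th\'evenin \cite{FT}]\label{prop:local}
Fix $r\ge0$ and an $r$-pattern $p$. Let $N_n$ be the number of points $i$, with
$r\le i\le 2n-1-r$, at which $\bm M_n$ has pattern $p$. Then $N_n/(2n)\to4^{-(2r+1)}$ in
probability.
\end{proposition}

\begin{proof}
Put $m=2r+1$, and let $N'_n$ be the number of points of $I_n$ at which $\bm M_\infty$ has
pattern $p$. Points in the same residue class modulo $m$ have disjoint windows. Thus $N'_n$
splits into $m$ sums, each made of at most $2n$ independent Bernoulli variables of mean
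$4^{-m}$. For $\eps>0$, Hoeffding's inequality and a union bound give
\[ \P\big(|N'_n-2n\,4^{-m}|\ge\eps n\ \big|\ D_n\big)
 \le\frac{2m\,e^{-\eps^2n/m^2}}{\P(D_n)}, \]
which tends to $0$ by Lemma~\ref{lem:cond}. By the same lemma, conditionally on $D_n$ we may
take $\bm M_n=\bm M_\infty/I_n$, and then $|N_n-N'_n|\le2r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor}
J.~Borga.
Asymptotic normality of consecutive patterns in permutations encoded by generating trees with
one-dimensional labels.
{\em Random Structures Algorithms}, 59:339--375, 2021.

\bibitem{BGP}
J.~Borga, E.~Gwynne and M.~Park.
On the geometry of uniform meandric systems.
{\em Comm. Math. Phys.}, 404, 2023. arXiv:2212.00534.

\bibitem{CKST}
N.~Curien, G.~Kozma, V.~Sidoravicius and L.~Tournier.
Uniqueness of the infinite noodle.
{\em Ann. Inst. Henri Poincar\'e D}, 6(2):221--238, 2019.

\bibitem{FT}
V.~F\'eray and P.~Th\'evenin.
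Components in meandric systems and the infinite noodle.
{\em Int. Math. Res. Not.}, 2023. Version with erratum: arXiv:2201.11572.

\bibitem{GNP}
I.~P.~Goulden, A.~Nica and D.~Puder.
Asymptotics for a class of meandric systems, via the Hasse diagram of $\mathrm{NC}(n)$.
{\em Int. Math. Res. Not.}, 2020(4):983--1034, 2020.

\bibitem{Gri76}
G.~R.~Grimmett.
On the number of clusters in the percolation model.
{\em J. London Math. Soc. (2)}, 13:346--350, 1976.

\bibitem{Gri99}
G.~R.~Grimmett.
{\em Percolation}. Second edition, Springer, 1999.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Jan}
S.~Janson.
Asymptotic normality of fringe subtrees and additive functionals in conditioned
Galton--Watson trees.
{\em Random Structures Algorithms}, 48:57--101, 2016.

\bibitem{JT}
S.~Janson and P.~Th\'evenin.
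Central limit theorem for components in meandric systems through high moments.
{\em Combin. Probab. Comput.}, 2024. arXiv:2303.01900.

\bibitem{Kar}
V.~Kargin.
Cycles in random meander systems.
{\em J. Stat. Phys.}, 181(6):2322--2345, 2020.

\bibitem{The}
P.~Th\'evenin.
{\em Meandric systems and the Infinite Noodle Soup}.
Lecture notes, XIth Mexican Probability Summer School, Mexico City, July 2026.

\end{thebibliography}

\end{document}
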